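\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\def\eps{\varepsilon}

\title{A transport inequality on the sphere \\ obtained by the ABP method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Cordero-Erausquin's transport inequality on compact manifolds with positive Ricci curvature. The optimal map is replaced by a $C^2$ solution of a semilinear Poisson equation, and the cost is explained by Lambert's equal-area projection.
\end{abstract}

\section{Introduction}

Sharp inequalities in positive curvature involve both the curvature and the dimension, and transport arguments do not easily keep track of the two at once. Cordero-Erausquin~\cite{CE} found a transport inequality that does. The purpose of this note is to give a simpler proof of it, in which no optimal map appears and the potential is of class $C^2$.

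Throughout, $(M,{\rm g})$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge 2$, such that
\begin{equation}\label{ricci}
\ric\ge (n-1)\,{\rm g}.
\end{equation}
The model is the unit sphere $\Sph^n$. We write $\sigma$ for the volume measure divided by its total mass, and $d$ for the distance, which is at most $\pi$ by Myers' theorem.

Under~\eqref{ricci}, Lichnerowicz's estimate for the spectral gap reads $\lambda_1\ge n$, whereas the Euclidean transport arguments, carried over to $M$, only give $n-1$. Lott and Villani~\cite{LV} recovered the constant $n$ from the curvature-dimension condition. In~\cite{CE} it is obtained by linearizing the inequality stated below.

The proof in~\cite{CE}, which is the only one we know of, starts from McCann's optimal map~\cite{M}. The potential of this map is merely semi-convex. One therefore needs second derivatives in the sense of Aleksandrov, the almost everywhere Jacobian equation of~\cite{CMS}, and an integration by parts for nonsmooth functions. The Jacobian matrix is then split into radial and tangential blocks, the blocks are rescaled by an unknown function, and a differential equation is solved in order to cancel the radial second derivative of the potential.

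None of these steps will be needed here. We use instead the Aleksandrov--Bakelman--Pucci (ABP) method, in which one prescribes the Laplacian of a potential and bounds a Jacobian at contact points. Cabr\'e brought this method to manifolds~\cite{Ca97} and used it to prove the isoperimetric inequality~\cite{Ca08}. It was developed under Ricci bounds by Wang and Zhang~\cite{WZ} and by Brendle~\cite{Br23}; see~\cite{Br26} for a survey and~\cite{Han} for its relation with optimal transport. The general scheme of our argument comes from these works.

Let us recall the objects involved. The dimensional entropy of a probability density $f$ with respect to $\sigma$ is
$$H_{n,\sigma}(f):=n-n\int f^{1-1/n}\,d\sigma .$$
For a function $c$ on $[0,\pi]$ and probability measures $\mu,\nu$ on $M$, we set
$$\W_c(\mu,\nu):=\inf_\gamma\iint c\big(d(x,y)\big)\,d\gamma(x,y),$$
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Finally, let
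$$S(t):=\Big(n\int_0^t\sin^{n-1}(s)\,ds\Big)^{1/n},\qquad
c_n(t):=n-\frac{\sin^{n-1}(t)}{S(t)^{n-1}}-(n-1)\,S(t)\cot(t).$$
With its limit values $c_n(0)=0$ and $c_n(\pi)=+\infty$, the cost $c_n$ is lower semicontinuous and bounded below on $[0,\pi]$.

\begin{theo*}[Cordero-Erausquin~\cite{CE}]
If $M$ satisfies~\eqref{ricci}, then every probability density $f$ on $M$ satisfies
$$\W_{c_n}(f\,d\sigma,\sigma)\le H_{n,\sigma}(f).$$
\end{theo*}
\medskip

Two observations make the proof short. The first concerns the cost. Put $\Phi(t):=\int_0^tS(s)\,ds$. Since $\Phi'=S$, the definitions give
\begin{equation}\label{identities}
S'\,S^{n-1}=\sin^{n-1}\qquad\text{and}\qquad n-c_n=\Phi''+(n-1)\,\Phi'\cot .
\end{equation}
The first identity is the differential equation met in~\cite{CE}. We read it as saying that, on the sphere, the exponential map attached to the cost $\Phi(d)$ preserves volume. The second says that $n-c_n$ is the spherical Laplacian of $\Phi(d)$. So if contact points are defined with $\Phi(d)$ in place of $d^2/2$, the arithmetic-geometric inequality produces $c_n$ directly.

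The second observation is that the dual form of the Theorem leaves us free to choose the potential. It is enough to prescribe its Laplacian, provided the right-hand side may depend on the gradient. That right-hand side is bounded, so a solution exists for reasons unrelated to curvature.

The Theorem is proved in Section~2. In Section~3 we explain the choice of the equation, and observe that the cost $c_n$ cannot be increased.

\section{Proof of the Theorem}

We first list the textbook results that will be used.

The curvature enters through the comparison estimates (see~\cite{P}). Write $d_y:=d(\cdot,y)$. If $y$ is not in the cut locus of $x$, and $y=\exp_xv$ with $t:=|v|=d(x,y)>0$, then $d_y$ is smooth near $x$ and
\begin{equation}\label{bishop}
\big|\det d(\exp_x)_v\big|\le\Big(\frac{\sin t}{t}\Big)^{n-1},\qquad \Delta d_y(x)\le(n-1)\cot t .
\end{equation}

Kantorovich duality~\cite[Theorem~5.10]{V} states that, for $c$ lower semicontinuous and bounded below, $\W_c(\mu,\nu)$ is the supremum of $\int\psi\,d\mu-\int\varphi\,d\nu$ over all continuous functions such that $\psi(y)-\varphi(x)\le c(d(x,y))$ on $M\times M$.

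For a continuous function $h$ on $M$, the equation $-\Delta v=h-\int h\,d\sigma$ has a unique weak solution $v=Gh$ of mean zero. The linear operator $G$ is bounded from $C^0(M)$ to $C^{1,1/2}(M)$, and $Gh\in C^2(M)$ when $h$ is H\"older continuous~\cite[Chapters~6 and~9]{GT}. We also need Schauder's theorem: a continuous map of a Banach space into itself with relatively compact range has a fixed point~\cite[Corollary~11.2]{GT}.

Lastly, if $T:M\to M$ is $C^1$ near a compact set $A$ and $T(A)=M$, the area formula gives, for every continuous $h\ge0$,
\begin{equation}\label{area}
\int_Mh\,d\sigma\le\int_Ah(T)\,|\det dT|\,d\sigma .
\end{equation}

\medskip

We now introduce the exponential map attached to $\Phi$. The function $S$ is the restriction of an odd analytic function on $(-\pi,\pi)$ with positive derivative and $S'(0)=1$. Hence $v\mapsto S(|v|)\,v/|v|$ is a diffeomorphism between the open balls of radii $\pi$ and $S(\pi)$ in $T_xM$. By~\eqref{identities}, its Jacobian at $|v|=t$ is
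\begin{equation}\label{radial}
S'(t)\Big(\frac{S(t)}t\Big)^{n-1}=\Big(\frac{\sin t}t\Big)^{n-1}.
\end{equation}
Let $R$ be the inverse of $S$ on $[0,S(\pi)]$, extended by the value $\pi$ beyond, and define $E:TM\to M$ by
$$E_x(p):=\exp_x\Big(R(|p|)\,\frac p{|p|}\Big),\qquad E_x(0):=x.$$
On $\Sph^2$, this is the inverse of Lambert's equal-area projection centered at $x$. The map $E$ is smooth on $\{|p|<S(\pi)\}$. It is locally H\"older continuous on all of $TM$, because $R$ is H\"older: for $0\le s\le t\le\pi$ we have $S(t)^n-S(s)^n=n\int_s^t\sin^{n-1}\ge\kappa_n(t-s)^n$ with $\kappa_n>0$.

Given $u\in C^2(M)$, set
$$T(x):=E_x(\nabla u(x)).$$
Fix $y\in M$, and let $x$ be a minimum point of $u+\Phi(d_y)$. We claim that $T(x)=y$, that $T$ is $C^1$ near $x$, and that
\begin{equation}\label{contact}
n\,|\det dT_x|^{1/n}\le\Delta u(x)+n-c_n\big(d(x,y)\big).
\end{equation}
The argument follows the one for the quadratic cost in~\cite{Ca97,CMS}.

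Put $t:=d(x,y)$, and let us check that $x$ is not a cut point of $y$. We may assume $t>0$. Moving from $x$ towards $y$ decreases $\Phi(d_y)$ at rate $S(t)>0$, so $\nabla u(x)\ne0$. Thus the set $\{u<u(x)\}$ has $C^2$ boundary near $x$, and it contains an open ball $B(z,r)$ with $d(x,z)=r>0$. On the other hand, $u\ge u(x)$ on the closed ball $\bar B(y,t)$, since $\Phi$ increases. The two balls are disjoint, so $d(y,z)\ge t+r$. Hence $x$ is an interior point of a minimizing geodesic from $y$ to $z$. It is therefore not a cut point of $y$, and $t<\pi$.

Consequently $\Phi(d_y)$ is smooth near $x$; this includes the case $x=y$, as $\Phi$ is even and analytic. For $x'$ near $x$ and $v=\exp_{x'}^{-1}(y)$ we have $-\nabla\Phi(d_y)(x')=S(|v|)\,v/|v|$, so that
\begin{equation}\label{constant}
E_{x'}\big(-\nabla\Phi(d_y)(x')\big)=y .
\end{equation}
At the minimum point $x$, the vector fields $\nabla u$ and $-\nabla\Phi(d_y)$ take the same value $p$, and $|p|=S(t)<S(\pi)$. So $T(x)=y$ and $T$ is $C^1$ near $x$. Differentiate the definition of $T$ and the identity~\eqref{constant} at $x$, and subtract. The derivative of $E$ with respect to the base point cancels, leaving
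$$dT_x=d(E_x)_p\circ\Hess_x\big(u+\Phi(d_y)\big).$$
By~\eqref{bishop} and~\eqref{radial}, $|\det d(E_x)_p|\le1$. The Hessian is nonnegative, so the arithmetic-geometric inequality, followed by~\eqref{bishop} and~\eqref{identities}, gives
$$n\,|\det dT_x|^{1/n}\le\Delta u(x)+\Phi''(t)+\Phi'(t)\,\Delta d_y(x)\le\Delta u(x)+n-c_n(t).$$
When $t=0$, both $d(E_x)_p$ and $\Hess_x\Phi(d_y)$ are the identity, and the same bound holds. This proves the claim.

\medskip

We turn to the Theorem. By duality and uniform approximation, it suffices to show that
\begin{equation}\label{goal}
\int\psi f\,d\sigma-\int\varphi\,d\sigma\le H_{n,\sigma}(f)
\end{equation}
whenever $\varphi,\psi$ are smooth and
\begin{equation}\label{constraint}
\psi(y)-\varphi(x)<c_n\big(d(x,y)\big)\qquad\text{for all }x,y\in M.
\end{equation}

The function $F(x,p):=\varphi(x)+\frac1{n-1}\psi(E_x(p))$ is bounded and locally H\"older on $TM$. The map $v\mapsto G[F(\cdot,\nabla v)]$ is therefore continuous from $C^1(M)$ to itself, and its range is bounded in $C^{1,1/2}(M)$, hence relatively compact. Let $u$ be a fixed point. Then $F(\cdot,\nabla u)$ is H\"older, so $u\in C^2(M)$ and, with $T$ as above,
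$$-\Delta u=\varphi+\frac{\psi(T)}{n-1}-\lambda$$
for some constant $\lambda$. Subtracting $\frac{n-1}n\lambda$ from both $\varphi$ and $\psi$ changes neither~\eqref{goal} nor~\eqref{constraint}, so we may assume $\lambda=0$. In terms of $w:=1-\psi/(n-1)$, the equation becomes
\begin{equation}\label{pde}
\Delta u=w(T)-1-\varphi .
\end{equation}

Let $A$ be the compact set of points $x$ that minimize $u+\Phi(d_y)$ for some $y\in M$. Each of these functions attains its minimum, so the claim gives $T(A)=M$. For $x\in A$ and $y=T(x)$, we combine~\eqref{contact}, \eqref{pde} and~\eqref{constraint}:
$$n\,|\det dT_x|^{1/n}<\big(w(y)-1-\varphi(x)\big)+n+\big(\varphi(x)-\psi(y)\big)=n\,w(y).$$
In particular $w>0$ on all of $M$. Applying~\eqref{area} to $h=w^{1-n}$, and then integrating~\eqref{pde}, we find
$$\int_Mw^{1-n}\,d\sigma\le\int_Aw(T)^{1-n}\,|\det dT|\,d\sigma\le\int_Mw(T)\,d\sigma=1+\int\varphi\,d\sigma .$$
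Finally, $(n-1)wf+w^{1-n}\ge nf^{1-1/n}$ by the arithmetic-geometric inequality. Since $\psi=(n-1)(1-w)$ and $\int f\,d\sigma=1$, we conclude that
$$\int\psi f\,d\sigma-\int\varphi\,d\sigma\le n-\int\big[(n-1)wf+w^{1-n}\big]\,d\sigma\le n-n\int f^{1-1/n}\,d\sigma,$$
which is~\eqref{goal}. \qed

\section{Further remarks}

Let us first explain why equation~\eqref{pde} contains the term $w(T)$. The usual ABP recipe would be to normalize $\int\varphi\,d\sigma=0$ and to solve the linear equation $-\Delta u=\varphi$. Then~\eqref{contact} gives $|\det dT|^{1/n}<\tilde w(T)$ on $A$, with $\tilde w:=1-\psi/n$, and~\eqref{area} gives $\int\tilde w^{-n}\,d\sigma\le1$. By H\"older's inequality, this leads to
$$\W_{c_n}(f\,d\sigma,\sigma)\le n-n\Big(\int f^{\frac n{n+1}}\,d\sigma\Big)^{\frac{n+1}n}.$$
Take $f=1+\eps g$, with $g$ bounded and of mean zero. As $\eps\to0$, the right-hand side is equivalent to $\frac n{2(n+1)}\,\eps^2\int g^2\,d\sigma$, while $H_{n,\sigma}(f)$ is equivalent to the smaller quantity $\frac{n-1}{2n}\,\eps^2\int g^2\,d\sigma$. So the linear equation falls just short of the sharp spectral gap, and the nonlinear term makes up the difference. For the derivation of $\lambda_1\ge n$ from the Theorem, we refer to~\cite[Section~3]{CE}.

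Next, the identities~\eqref{identities} show that the cost cannot be increased on $\Sph^n$. They give $(n-c_n)\sin^{n-1}=(S\sin^{n-1})'$, so integration in polar coordinates yields
$$\int_{\Sph^n}c_n(d_y)\,d\sigma=n\qquad\text{for every }y\in\Sph^n.$$
Suppose that the Theorem holds on $\Sph^n$ for a cost $c\ge c_n$ that is continuous on $[0,\pi)$, and let $f\,d\sigma$ converge weakly to the Dirac mass at $y$. We have $H_{n,\sigma}(f)\le n$, and $\W_c$ is weakly lower semicontinuous by duality. Hence $\int c(d_y)\,d\sigma\le n$, which forces $c=c_n$.

Finally, the map $T$ used above depends on the test functions $\varphi,\psi$, and it need not push $\sigma$ forward to $f\,d\sigma$. Our argument thus proves the Theorem without exhibiting a coupling, whereas the proof in~\cite{CE} also shows that the coupling given by McCann's map satisfies the bound.

\end{document}
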